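# Weighted Edge Colorings of Multigraphs Have No Goldberg–Seymour Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In weighted edge coloring, edges carry weights in $(0,1]$, and each color may place total weight at most one on each vertex. Gajjala and Khan recently showed that simple graphs can be colored asymptotically optimally in polynomial time. Without weights this is also possible for multigraphs, where the fractional chromatic index is asymptotically exact. We prove that both facts fail for weighted multigraphs, even bipartite ones with weights from a fixed finite set. The weighted chromatic index can exceed its fractional relaxation by a constant factor, however large both are. It also has no asymptotic approximation scheme unless $\mathrm P=\mathrm{NP}$.

We then locate the boundary of these failures. Both disappear when the edge multiplicity is sublinear in the number of colors, and both occur at every linear multiplicity. Both also disappear, for arbitrary multiplicities, when the underlying graph excludes a fixed minor.

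## 1 Introduction

Let $G$ be a loopless multigraph with edge weights $w_e\in(0,1]$. A set of edges is *feasible* if its weight at every vertex is at most one. The *weighted chromatic index* $\chi'_w(G)$ is the least number of feasible sets that partition the edges. For bipartite $G$, it is the number of middle switches needed to route given multirate traffic in a three-stage Clos network [CR91, CG07].

Write $\Delta_w(G)$ for the largest total weight at a vertex and $\mu(G)$ for the largest edge multiplicity. The local bin-packing number $\mathrm{bp}(G)$ is the least $n$ such that the edges at each vertex fit into $n$ unit bins. A *fractional coloring* gives nonnegative masses to feasible sets so that every edge is covered with mass at least one. Its least total mass is $\chi^*_w(G)$. Both $\mathrm{bp}(G)$ and $\chi^*_w(G)$ lie between $\Delta_w(G)$ and $\chi'_w(G)$.

Chung and Ross [CR91] conjectured that $2\,\mathrm{bp}(G)-1$ colors suffice in the bipartite case. After a series of improvements [CG07, FS08, KS15], Gajjala and Khan [GK26] obtained $(1.62+o(1))\mathrm{bp}(G)$ for bipartite multigraphs and $(1.999+o(1))\mathrm{bp}(G)$ in general. Their main theorem is the following.

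**Theorem A** ([GK26]). *For every $\varepsilon>0$ there is $C$ such that every simple graph satisfies $\chi'_w(G)\le(1+\varepsilon)\mathrm{bp}(G)+C$. For fixed $\varepsilon$, such a coloring can be found in expected polynomial time.*

They also show that parallel edges can force $\chi'_w(G)=\frac43\mathrm{bp}(G)$. This rules out one lower bound, but it does not rule out an asymptotically optimal algorithm.

Indeed, the maximum degree is not asymptotically exact for ordinary multigraphs either, and there the fractional index takes its place. Kahn [Kah96] proved that $\chi'\le(1+o(1))\chi^*$, and Sanders and Steurer [SS08] gave an asymptotic approximation scheme. The Goldberg–Seymour conjecture, proved by Chen, Jing and Zang [CJZ], gives $\chi'\le\max\{\Delta+1,\lceil\chi^*\rceil\}$. The weighted counterparts of the theorems of Kőnig, Vizing and Shannon in [GK26] therefore leave a natural question: does this last part of the classical theory have one too?

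### 1.1 Our contributions

The answer is no, both structurally and algorithmically.

**Theorem 1.1.** *There are absolute constants $c,C_0,m_0>0$ and a finite set $\mathcal W$ of rational weights with the following properties. Let $m\ge m_0$ be a multiple of six, let $r\ge1$ be an integer, and put $n=rm$.*

*(a) Some bipartite multigraph $G$ with weights in $\mathcal W$ and $\mu(G)\le m$ satisfies*
$$|\mathrm{bp}(G)-n|\le C_0,\qquad \chi^*_w(G)\le n,\qquad \chi'_w(G)\ge n+cm .$$

*(b) For bipartite multigraphs with weights in $\mathcal W$, $\mu(G)\le m$ and $\mathrm{bp}(G)=n$, it is NP-hard to distinguish $\chi'_w(G)=n$ from $\chi^*_w(G)\ge n+cm$.*

Two upper bounds complement it.

**Theorem 1.2.** *Fix $\varepsilon>0$ and an integer $h\ge2$. There is a constant $C$ for which the following bounds hold.*

| Multigraph class | Upper bound for $\chi'_w(G)$ | Algorithm | Proof |
|---|---|---|---|
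| All loopless multigraphs | $(1+\varepsilon)\mathrm{bp}(G)+C\mu(G)$ | expected polynomial time | Section 5.1 |
| No $K_h$ minor | $(1+\varepsilon)\chi^*_w(G)+C$ | polynomial time | Section 5.2 |

**No weighted Goldberg–Seymour theorem.** With $r=1$, Theorem 1.1(a) gives $\chi'_w\ge(1+c)\chi^*_w$ for arbitrarily large $\chi^*_w$. So even Kahn's asymptotic statement fails, and it fails in bipartite graphs, where the unweighted problem has no gap at all. The construction places many hypercubes inside a network of locally testable constraints. The network forces each color to use essentially one prescribed induced matching in every cube.

**No approximation scheme.** By Theorem 1.1(b), no polynomial-time algorithm achieves an asymptotic ratio below $1+c$ unless $\mathrm P=\mathrm{NP}$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, no lower bound with efficiently checkable certificates is asymptotically exact. Such certificates would prove membership in the second case of (b).

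**Two sharp boundaries.** If $\mu(G)=o(\mathrm{bp}(G))$, the first row of Theorem 1.2 gives an asymptotically optimal coloring. For each fixed $\delta>0$, taking $r\ge2/\delta$ produces both failures with $\mu(G)\le\delta\,\mathrm{bp}(G)$. The second row shows that a minor-closed family of underlying graphs avoids both failures exactly when it does not contain all graphs. In particular, planar multigraphs have an asymptotic approximation scheme. One cannot replace $\chi^*_w$ by $\mathrm{bp}$ in that row, because the $4/3$ example of [GK26] lives on a tree.

These results do not settle the exact Chung–Ross conjecture or the optimal coefficients of $\mathrm{bp}(G)$. The constant $c$ is very small, and we have not optimized it.

### 1.2 Related results

Hardness for a bounded number of colors is inherited from edge coloring [Hol81] and from bin packing. A recent preprint [OAI26] rules out every constant additive error for bin packing. None of these results gives an asymptotic multiplicative gap, since both special cases have asymptotic schemes [SS08, FL81]. For multigraphs on trees, Sannyasi [San20] obtained $1.693\,\mathrm{bp}(G)+12$ colors, and [GK26] improved the coefficient to $1.62$.

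Several of our ingredients are classical. Digit encodings are standard in partition problems [GJ79], and expander replacement is due to Papadimitriou and Yannakakis [PY91]. Our tests come from the PCP literature [BLR93, ALMSS98, BGS98]. The induced matchings of the hypercube are a known Ruzsa–Szemerédi construction; see [FHS, Section 3]. The algorithms use linear grouping [FL81] and shifting in the style of Baker [Bak94].

## 2 Encoding Constraints by Full Bins

Both lower bounds rest on one observation. If there are barely more colors than the weight at a vertex, almost every color is exactly full there. We choose weights for which only prescribed sets are exactly full.

We use the standard existence of expanders [Din07, Lemma 2.1]. There are absolute constants $d_0$ and $0<h_0\le1$ with the following property. For every $N$, one can construct in polynomial time a loopless multigraph on $N$ vertices, of maximum degree at most $d_0$, in which at least $h_0\min\{|A|,N-|A|\}$ edges leave each vertex set $A$. Put $D=d_0+7$.

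**Systems and plans.** A *system* is a simple bipartite graph $\Gamma$ of maximum degree at most $D$, whose vertices and edges we call *nodes* and *links*. Each node has a set of allowed *states*. A state gives each link at that node a label in $\{0,1,2,3\}$. A labeling of all links *satisfies* a node if it restricts to an allowed state there. A *solution* satisfies every node.

A *plan* $\pi$ gives each node $v$ a probability distribution $\pi_v$ on its states. We require the two ends of each link $\ell$ to induce the same distribution $\pi_\ell$ on its label. Every distribution on solutions induces a plan.

**The weights.** Give the links indices in $\{0,\dots,D\}$, with distinct indices at each node. By Kőnig's theorem, we may reserve index $0$ for any chosen matching of links. A nonzero label $a$ on a link of index $i$ has *code* $t=3i+a$. Put
$$B=4D,\qquad \omega_t=B^{-1}+B^{-t-1},\qquad \eta=B^{-3D-4}.$$
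Then $1/B<\omega_t<1/(3D)$. For a state $s$, let $\omega(s)<1/3$ be the sum of $\omega_t$ over the codes of its nonzero labels.

**The multigraph.** The vertices of $G(\Gamma,\pi,n)$ are the nodes of $\Gamma$ and some leaves. It has two kinds of edges.

1. For each link $\ell$ and label $a\neq0$, put $\lfloor n\pi_\ell(a)\rfloor$ parallel *signals* along $\ell$. Their weight is $\omega_t$, where $t$ is the corresponding code.
2. For each node $v$ and state $s$, attach $\lfloor n\pi_v(s)\rfloor$ *keys* to $v$, each leading to a new leaf. Their weight is $1-\omega(s)>2/3$.

This multigraph is bipartite. Its weights are multiples of $\eta$, so they lie in a fixed finite set $\mathcal W$.

Put $C_0=4^D+1$. Without the floors, every node would have $n$ keys and total weight $n$. With them, both quantities are at least $n-C_0$.

**Lemma 2.1.** *Let $G=G(\Gamma,\pi,n)$.*

1. *We have $|\mathrm{bp}(G)-n|\le C_0$, and $\mathrm{bp}(G)=n$ if all $n\pi_v(s)$ are integers.*
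2. *If $\pi$ is induced by a distribution on solutions, then $\chi^*_w(G)\le n$.*
3. *If $\pi$ is induced by a uniform choice from a list of $n$ solutions, then $\chi'_w(G)=n$.*

*Proof.* One key for $s$ and one signal for each nonzero label of $s$ fill a bin exactly. Using $\lceil n\pi_v(s)\rceil$ such bins for each state packs all edges at $v$. No two keys share a bin. This proves (1).

For (2), draw a solution. At each node take a uniformly random key for its state, and on each link with nonzero label take a uniformly random signal for that label. Skip any choice for which no edge exists. The resulting set is feasible and contains each edge with probability at least $1/n$.

For (3), make these choices for the $n$ listed solutions without repeating an edge. Every edge is used exactly once. ∎

**Reading labelings from colors.** Given a feasible set $S$, define a labeling $\sigma_S$ as follows. If $S$ contains exactly one signal along $\ell$, then $\ell$ receives the label of that signal. Otherwise $\ell$ receives $0$. Call $S$ *exact* at a node $v$ if it contains a key at $v$ and has weight exactly one there.

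Subsets of feasible sets are feasible, so we may assume that a fractional coloring covers each edge with mass exactly one. An ordinary coloring is the case in which all masses are one.

**Lemma 2.2.** *If $S$ is exact at $v$ and contains a key for the state $s$, then $\sigma_S$ restricts to $s$ at $v$. In a fractional coloring of total mass $K$, the sets that are not exact at $v$ have total mass at most*
$$\beta=\frac{2(K-n+C_0)}{\eta}.\tag{2.1}$$

*Proof.* Suppose $S$ is exact at $v$ and has $m_t$ signals of code $t$ there. Their weight is $\omega(s)<1/3$, so $\sum_t m_t<B$. We have
$$B\,\omega(s)=\sum_t m_t+\sum_t m_tB^{-t}.$$
Uniqueness of base-$B$ expansions shows that $m_t$ is one for the codes of $s$ and zero otherwise. At $v$, a code determines both the link and the label. This proves the first assertion.

A feasible set has at most one key at $v$. Hence the sets with no key there have mass at most $K-n+C_0$. The total unused capacity at $v$ is also at most $K-n+C_0$, and a set that is not full wastes at least $\eta$. Adding the two bounds gives (2.1). ∎

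This proof uses only the edges at $v$. It does not depend on where the other ends of the keys lie.

## 3 Hardness of Approximation

We first prove Theorem 1.1(b), the simpler application of the encoding. We reduce from the following gap problem.

**Proposition 3.1** ([FHKS02]). *There is $0<\rho<1$ such that, for $5$-regular graphs $H$ on $N$ vertices, it is NP-hard to distinguish two cases: $H$ is $3$-colorable, or every $3$-coloring has at least $\rho N$ monochromatic edges.*

**The system.** Let $X$ be an expander on $V(H)$. Create a node for each vertex of $H$, for each edge of $H$, and for each edge of $X$. Link every edge node to its two ends. Every node allows the all-zero state, which has probability $1-1/r$ in the plan. The remaining probability is divided equally among the following states.

- A vertex node has a state for each *value* $a\in\{1,2,3\}$. It puts $a$ on the links belonging to $H$ and $1$ on those belonging to $X$.
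- A node for an edge of $H$ has the six states $(a,b)$ with $a,b$ distinct and nonzero.
- A node for an edge of $X$ has the state $(1,1)$.

Let $G=G(\Gamma,\pi,n)$. Since $6\mid m$, no rounding occurs. Thus $\mathrm{bp}(G)=n$, and each link carries $m$ signals.

**If $H$ is $3$-colorable.** A proper $3$-coloring and its permutations give six solutions. List each of them $m/6$ times, and list the zero solution $n-m$ times. This list induces $\pi$, so $\chi'_w(G)=n$ by Lemma 2.1.

**If every $3$-coloring is far from proper.** For a labeling, let $U$ be the set of unsatisfied nodes. Let $A$ be the set of vertices whose nodes are satisfied by a nonzero state. We claim that
$$|U|\ge\gamma|A|,\qquad\text{where }\gamma=\frac{h_0\rho}{10D}.\tag{3.1}$$

Call an edge of $H$ or $X$ *faulty* if its own node or the node of one of its ends lies in $U$. At most $D|U|$ edges are faulty. Every edge of $X$ leaving $A$ is faulty, and so is every edge of $H$ joining two vertices of $A$ with equal values.

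If $N-|A|\le\rho N/10$, extend the values on $A$ to a $3$-coloring of $H$. At most $\rho N/2$ edges have an end outside $A$, so at least $\rho N/2$ monochromatic edges lie inside $A$. Otherwise $\min\{|A|,N-|A|\}\ge\rho|A|/10$, and at least $h_0\rho|A|/10$ edges of $X$ leave $A$. Both cases give (3.1).

Now take a fractional coloring of mass $K$, and sum (3.1) over its labelings $\sigma_S$, weighted by mass. There are at most $DN$ nodes, so the left side totals at most $\beta DN$. Each vertex node has $m$ keys for nonzero states. By Lemma 2.2, it therefore lies in $A$ for mass at least $m-\beta$.

Hence $\beta D\ge\gamma(m-\beta)$, and so $\beta\ge\gamma m/(2D)$. By (2.1),
$$K\ge n-C_0+\frac{\eta\gamma}{4D}\,m .$$
This proves Theorem 1.1(b), for small enough $c$ and large enough $m_0$. ∎

## 4 The Fractional Bound Is Not Asymptotically Exact

We now prove Theorem 1.1(a). There will be $2m$ *seeds*, each defining a feasible set. Certain edges will each be served by just two seeds, and every pair of seeds will play this role equally often. Giving mass $1/2$ to each seed covers these edges. Choosing about $m$ whole seeds misses about a quarter of them.

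The difficulty is that a coloring may use different seeds in different places. We prevent this with a system in which every nearly satisfying labeling is close to a single seed or to zero.

### 4.1 Induced matchings in the cube

Put $k=m/2$ and $J=\{1,\dots,k\}\times\{0,1\}$, so that $|J|=m$. For $j=(i,b)\in J$, let
$$A_j=\Big\{x\in\{0,1\}^k:\ \sum_{l\ne i}x_l\equiv b \pmod 2\Big\}.$$
This set contains half of the hypercube. Changing a coordinate other than $i$ leaves $A_j$, while changing coordinate $i$ does not. So the subgraph *induced* by $A_j$ is a perfect matching $M_j$ of $A_j$. The $m$ matchings $M_j$ have equal size and partition the edges of the cube. Every vertex lies in exactly $k$ of the sets $A_j$.

Let $\Omega$ be a set of $2m$ seeds, and let $\Phi$ be the set of all two-to-one maps $\phi:\Omega\to J$. Define $p_{\phi,x}\in\mathbb F_2^{\Omega}$ by
$$p_{\phi,x}(s)=1\iff x\in A_{\phi(s)}.$$
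Exactly half of its entries are one.

### 4.2 A system that distributes one seed

All labels in this section lie in $\mathbb F_2=\{0,1\}$. Let
$$T=\Phi\times\{0,1\}^k\times(\mathbb F_2^\Omega)^3.$$
A tuple $(\phi,x,f,g,z)\in T$ has six *queries*, where $fg$ denotes the coordinatewise product:
$$q_1=f,\quad q_2=g,\quad q_3=f+g,\quad q_4=z,\quad q_5=fg+z,\quad q_6=p_{\phi,x}+z.$$
For a uniformly random tuple, each $q_i$ is uniform in $\mathbb F_2^\Omega$.

**Tests.** Each tuple has a *test* node with six input links and one output link. Their labels $y_1,\dots,y_6$ and $y_0$ form an allowed state exactly when
$$y_3=y_1+y_2,\qquad y_5=y_1y_2+y_4,\qquad y_0=y_4+y_6.\tag{4.1}$$

**Copies.** The $i$th input link of a test leads to a new node, called a *copy* of $q_i$. For each vector $q$, join all copies of $q$ by an expander, and subdivide every expander edge by a new node. Copies and subdividing nodes require all their links to have equal labels.

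**Terminals.** Each tuple also has a *terminal*, a node with one link that allows both labels. If $x$ has even parity, the output link of the test leads directly to the terminal. If $x$ has odd parity, it leads there through a *relay* node that requires equality.

The resulting graph $\Gamma$ is simple and bipartite, with maximum degree at most $D$ and at most $3D|T|$ nodes. Even and odd terminals lie on opposite sides. The links at terminals form a matching, and we give them index $0$.

The zero labeling is a solution. Each seed $s$ gives another solution $\sigma_s$. It puts $q(s)$ on all links at copies of $q$, and $p_{\phi,x}(s)$ on the links from the test to the terminal of $(\phi,x,f,g,z)$.

**Lemma 4.1.** *Put $C_1=28(1+d_0/h_0)$. Suppose a labeling leaves $u$ nodes unsatisfied. Then the zero solution or some $\sigma_s$ agrees with it on the links of all but at most $C_1u$ terminals.*

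*Proof.* The *value* of a copy is the label on the link to its test. Let $F(q)$ be a majority value among the copies of $q$. If an expander edge joins copies with different values, then one of these copies or the subdividing node is unsatisfied. There are at most $d_0u$ such edges. By expansion, at most $d_0u/h_0$ copies disagree with $F$.

Call a tuple *clean* if its test is satisfied, its relay (if any) is satisfied, and its six copies agree with $F$. The fraction of tuples that are not clean is at most
$$\theta=(1+d_0/h_0)\,u/|T|.$$
If $\theta\ge1/28$, then $|T|\le C_1u$ and there is nothing to prove. Assume $\theta<1/28$.

By the first equation of (4.1), $F(f+g)=F(f)+F(g)$ with probability at least $1-\theta$. The linearity-test theorem [BLR93, BCHKS96] states that such a function differs from some linear function on at most a $\theta$ fraction of its inputs. Write this linear function as $\Lambda(q)=\sum_{s\in I}q(s)$.

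Each query is uniform. So all but a $7\theta$ fraction of the tuples are clean and have $F(q_i)=\Lambda(q_i)$ for all six queries. For these tuples, (4.1) shows that $\Lambda(f)\Lambda(g)=\Lambda(fg)$ and that the terminal has label $\Lambda(p_{\phi,x})$.

If $|I|\ge2$, then
$$\Lambda(f)\Lambda(g)+\Lambda(fg)=\sum_{s,s'\in I,\ s\ne s'}f(s)g(s')$$
is a nonzero bilinear form. It equals one with probability at least $1/4>7\theta$, a contradiction. Hence $I$ is empty or a singleton $\{s\}$. The zero solution or $\sigma_s$, respectively, agrees with the labeling at all but $7\theta|T|\le C_1u$ terminals. ∎

### 4.3 The multigraph and its fractional coloring

Choose the zero solution with probability $1-1/r$, and otherwise choose $\sigma_s$ for a uniform seed $s$. Let $\pi$ be the induced plan. In $G(\Gamma,\pi,n)$, every link carries at most $n/r=m$ signals. A terminal has state $1$ with probability $1/(2r)$. It therefore has exactly $k$ signals and exactly $k$ keys for state $1$, and these keys weigh $1-\omega_1$.

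Delete these keys and their leaves. For each fixed $(\phi,f,g,z)$, the terminals are indexed by $x\in\{0,1\}^k$. Join them by the edges of the hypercube, each of weight $1-\omega_1$. Call the resulting multigraph $G$. Each *cube edge* serves as a key for state $1$ at both of its ends.

The multigraph $G$ is bipartite and has $\mu(G)\le m$. Every node sees the same weights as before. Thus $|\mathrm{bp}(G)-n|\le C_0$, and Lemma 2.2 still applies.

To bound $\chi^*_w(G)$, draw a feasible set as in Lemma 2.1, with one change. When the solution is $\sigma_s$, take the matching $M_{\phi(s)}$ in each cube with map $\phi$. This supplies one key to exactly those terminals that have state $1$. A cube edge is chosen for two of the $2m$ seeds, and hence with probability $1/(rm)=1/n$. Therefore $\chi^*_w(G)\le n$.

### 4.4 Every coloring needs more colors

Fix a coloring of $G$ with $K$ colors, and let $\beta$ be as in (2.1). For each color class $S$, let $\hat\sigma_S$ be the solution that Lemma 4.1 associates with $\sigma_S$.

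Call a pair (terminal, color $S$) *spoiled* if $S$ is not exact at the terminal, or if $\sigma_S$ and $\hat\sigma_S$ differ on its link. By Lemma 2.2, at most $3D|T|\beta$ pairs (node, color) are not exact, and these include all unsatisfied pairs. So at most $b|T|$ pairs are spoiled, where
$$b=3D(C_1+1)\beta .$$
We show that $b\ge m/24$. Suppose instead that $b<m/24$.

**Few seeds are used.** Say that the color $S$ *uses* the seed $s$ if $\hat\sigma_S=\sigma_s$. Let $K'$ be the number of colors that use a seed. For each of them, $\hat\sigma_S$ gives label $1$ to exactly half of the terminals. Unless the pair is spoiled, $S$ contains a signal at such a terminal. The terminals have $m|T|/2$ signals in total. Hence
$$\frac{K'|T|}{2}-b|T|\le\frac{m|T|}{2},$$
and $K'\le m+2b<1.1m$. At least $0.9m$ seeds are unused.

**Many cube edges are missed.** Consider an edge of $M_j$ in a cube with map $\phi$. Call it *missed* if both seeds in $\phi^{-1}(j)$ are unused. For uniform $\phi\in\Phi$, the set $\phi^{-1}(j)$ is a uniform pair of seeds. For $m\ge10$, the fraction of missed edges is therefore at least
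$$\frac{0.9m\,(0.9m-1)}{(2m)^2}>\frac16 .$$
There are $k|T|/2=m|T|/4$ cube edges, so at least $m|T|/24$ are missed.

**Each missed edge spoils a pair.** Let a cube edge $e\in M_j$ have color $S$, and suppose neither end of $e$ is spoiled in this color. Then $S$ is exact at both ends, with $e$ as its key. By Lemma 2.2, both ends have label $1$ in $\sigma_S$, and hence in $\hat\sigma_S$. Thus $S$ uses a seed $s$, and both ends lie in $A_{\phi(s)}$. Since $M_{\phi(s)}$ is induced, it contains $e$. Therefore $\phi(s)=j$, and $e$ is not missed.

A color has at most one cube edge at each terminal. So distinct missed edges give distinct spoiled pairs, and $b|T|\ge m|T|/24$. This contradicts the assumption on $b$.

Substituting $b\ge m/24$ into (2.1) gives
$$K\ge n-C_0+\frac{\eta}{144D(C_1+1)}\,m .$$
This completes the proof of Theorem 1.1. ∎

## 5 Two Classes with Approximation Schemes

We now prove Theorem 1.2, using three standard tools. Throughout, $0<\xi\le1/2$ is a small constant, and $O(1)$ may depend on $\xi$ and $h$.

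**Cleanup.** Edges of total weight at most $R$ at every vertex can be colored greedily with at most $4R+1$ colors [GK26]. Indeed, if they are colored in decreasing order of weight, a color that blocks an edge at one end has load above $1/2$ there.

**Rounding choices.** Suppose each of several jobs has a probability distribution on finitely many options. Suppose each option is a nonnegative vector whose coordinates sum to at most $s$. One can then choose, in polynomial time, one option per job so that every coordinate of the sum exceeds its expectation by at most $s$. This is the rounding theorem of [KLRTVV87].

**Linear grouping** [FL81]. Take a list of edges of total weight $W$ and a threshold $\tau$. Call an edge *large* if it weighs at least $\tau$, and *small* otherwise. Sort the $N$ large edges in decreasing order and cut them into consecutive groups of $\lceil\xi\tau N\rceil$ edges, the last possibly shorter. There are at most $\lceil1/(\xi\tau)\rceil$ groups, and the first has at most $\xi W+1$ edges.

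Each later group is a *type*. Round its weights up to the least weight in the preceding group. The rounded edges of a type fit into the places occupied by that preceding group. In particular, the total rounded weight is at most the original large weight.

### 5.1 Sublinear multiplicity

Put $n=\mathrm{bp}(G)$. We split $G$ into fewer than $2\mu(G)$ simple graphs that share each vertex's load almost equally.

At every vertex, apply linear grouping to the incident edges with $\tau=\xi$. We track the number of edges in each group and the total small weight. An edge contributes at most one to a single tracked quantity at each end.

**Halving.** Pair up parallel edges, leaving at most one unpaired edge between any two vertices. Each pair chooses which of its members goes to which half, and each unpaired edge chooses a half. Apply the rounding theorem to uniform choices, with $s=4$. Each half receives at most half of every tracked quantity, plus four. Its multiplicity is at most $\lceil\mu(G)/2\rceil$.

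After $\lceil\log_2\mu(G)\rceil$ rounds we have $q<2\mu(G)$ simple graphs. Each receives at most a $1/q$ fraction of every tracked quantity, plus eight.

**Packing one part.** Fix one of these graphs $G'$ and a vertex $v$. Put its edges from the first group into separate bins, using at most $\xi n/q+O(1)$ bins.

In $G$, the rounded types at $v$ fit into $n$ bins. Only boundedly many multisets of types fit into one bin. Divide the number of bins of each kind by $q$, round up, and add a bin for each excess edge. This packs the other large edges of $G'$ into $n/q+O(1)$ bins.

The total weight of $G'$ at $v$ is at most $(1+\xi)n/q+O(1)$. Insert the small edges greedily, opening a new bin only when all existing bins have load above $1-\xi$. We obtain
$$\mathrm{bp}(G')\le\frac{1+\xi}{1-\xi}\cdot\frac nq+O(1).$$

Color each part by Theorem A with accuracy $\xi$, using disjoint palettes. The total is at most $\frac{(1+\xi)^2}{1-\xi}n+O(1)\cdot q$. Taking $\xi$ small proves the first row of Theorem 1.2. ∎

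### 5.2 Excluded minors

Graphs with no $K_h$ minor are $d$-degenerate for some $d=d(h)$ [Mad67]. They also have the following decomposition, obtained from $h$ rounds of cutting breadth-first layers.

**Proposition 5.1** ([KPR93]). *For all $h,q$ there is $R$ with the following property. In a graph with no $K_h$ minor, one can find in polynomial time $q^h$ edge sets $Z_i$ such that every edge lies in at most an $h/q$ fraction of them. After any one $Z_i$ is deleted, two vertices in the same component are at distance at most $R$ in the original graph.*

Put $n=\chi^*_w(G)$ and $\Delta=\Delta_w(G)\le n$. Choose an integer $q\ge\max\{h,d\}/\xi$, and set
$$Q=q^h,\qquad \delta=\frac{\xi^2}{dQ\lceil\xi^{-2}\rceil}.$$
We split the edges into $Q$ *shares* and color each with $n/Q+O(1)$ colors. Along the way we discard edges of small total weight at each vertex.

**Wide and narrow bundles.** A *bundle* is the set of edges between two vertices. It is *wide* if it weighs at least $\delta\Delta$, and *narrow* otherwise. The wide bundles form a graph of maximum degree at most $1/\delta$. Let $Z_1,\dots,Z_Q$ be the sets that Proposition 5.1 gives for this graph.

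Orient the narrow bundles with outdegree at most $d$. Those leaving a vertex weigh at most $d\delta\Delta\le\xi\Delta$ in total. This bounds all discards of narrow edges at their tails, so below we count them only at their heads.

Each wide bundle forms a *class* that *loads* both its ends. The narrow bundles entering a vertex together form one class, which loads only that vertex. Apply linear grouping to every class, with $\tau=\xi\delta$ for wide classes and $\tau=\xi$ for narrow ones. Discard the first groups, losing at most $\xi\Delta+O(1)$ at each vertex. Write $N_t$ for the number of edges of type $t$, and $W_C$ for the small weight of class $C$.

**Forming the shares.** We arrange that each share has at most $N_t/Q$ edges of type $t$ and small weight at most $W_C/Q$ from class $C$. Wide classes can be divided directly, discarding weight $O(1)$ at each vertex.

For narrow bundles, each vertex chooses a shift $i\in\mathbb Z_Q$ and sends its $j$th outgoing bundle to share $i+j$. Track the type counts and the small weight at every head in every share. One choice contributes at most $s=d\delta\Delta/\xi$ in total. Apply the rounding theorem to uniform shifts, and discard the excess. Each head loses at most $Q\lceil\xi^{-2}\rceil(s+1)=\xi\Delta+O(1)$.

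Call a vertex *reserved* in a share if it sends a bundle there. A vertex is reserved in at most $d$ shares, and sends one bundle to each. From share $i$, discard the wide classes in $Z_i$ and all classes that load a reserved vertex. A class is discarded from at most an $h/q+2d/Q\le3\xi$ fraction of the shares. Each share holds at most $1/Q$ of its weight, so each vertex loses at most $3\xi\Delta$.

It now suffices to respect capacity at the vertices that the surviving classes load. A reserved vertex meets only one bundle of the share, and any part of that bundle that fits at its head also fits at its tail.

**Coloring one share.** After $Z_i$ is deleted, the wide graph has components of bounded size. They can share one palette, so consider the surviving classes of a single component.

A *pattern* $P$ is a multiset of their types whose rounded load $L_v(P)$ is at most one at every vertex $v$. There are boundedly many patterns. Minimize $\sum_Px_P$ over nonnegative $x_P$ and $y_{P,C}$ subject to
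$$\sum_Px_P\,P(t)\ge\frac{N_t}{Q},\qquad \sum_Py_{P,C}\ge\frac{W_C}{Q},\qquad \sum_{C\text{ loads }v}y_{P,C}\le(1-L_v(P))\,x_P .$$
Here $P(t)$ is the number of copies of type $t$ in $P$.

The optimum is at most $n/Q$. To see this, take an optimal fractional coloring of $G$ and divide its masses by $Q$. In each feasible set, replace every large edge of these classes by a copy of the type of the next group, if there is one. Record the small weights in $y$.

Use $\lceil x_P\rceil$ colors with pattern $P$, for a total of at most $n/Q+O(1)$. All large edges fit into their slots. In each such color, add small edges of class $C$ up to the allowance $y_{P,C}/x_P$, stopping when the next one does not fit. If any remain, every color is within $\tau$ of its allowance. The remaining edges then weigh at most $\tau(n/Q+O(1))$, and we discard them. A vertex is loaded by one narrow class and at most $1/\delta$ wide ones. Over all shares it loses at most $2\xi n+O(1)$ in this step.

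**Counting the colors.** The shares use $n+O(1)$ colors. The discarded weight at each vertex is at most $8\xi n+O(1)$, so cleanup adds at most $32\xi n+O(1)$ colors. Take $\xi\le\varepsilon/32$. Every step runs in polynomial time, and none requires the value of $n$. This proves the second row of Theorem 1.2. ∎

**Open questions.** The cubes in Section 4 give the underlying graph unbounded degree. We do not know whether $\chi'_w\le(1+o(1))\chi^*_w$ holds when that degree is bounded. It also remains to determine the best polynomial-time asymptotic ratio. For bipartite multigraphs it lies between $1+c$ and the $1.62$ of [GK26], under standard complexity assumptions.
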